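\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\title[Chern classes of cyclic torus quotients]{Chern classes of cyclic torus quotients: a short proof and a correction of a theorem by Catanese}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Classification: 14F, 14K, 14C25, 57R20}

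\begin{document}

\begin{abstract}
Catanese's theorem on manifolds with trivial Chern classes has three parts. The first asserts that every Bagnera-de Franchis manifold, a free quotient of a complex torus by a cyclic group, has topologically trivial tangent bundle.

This part is false as stated: we give a projective threefold with group $\ZZ/4$ and nonzero integral first Chern class. For a given group order $m$, the assertion holds if and only if $m$ is squarefree.

We prove the first part under a hypothesis implied by the normal form used in the original argument, and we prove the other two parts in full. One elementary lemma about functions on a torus replaces the spectral sequences and the study of the Picard group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and history of the statement}

Severi asked in 1951 whether a projective manifold with vanishing Chern classes has to be an Abelian variety. Catanese \cite{cat} answered in the negative, using free quotients $X=T/G$ of complex tori by finite groups without translations. These are called Hyperelliptic manifolds, and Bagnera-de Franchis manifolds when $G$ is cyclic. His main theorem makes three assertions.\footnote{We follow the arXiv text of \cite{cat}. The abstract of the journal version also contains assertion (A).}

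\begin{itemize}
\item[(A)] For every Bagnera-de Franchis manifold the tangent bundle $\Theta_X$ is topologically trivial, and so the integral Chern classes vanish.
\item[(B)] Some projective Bagnera-de Franchis manifold other than a torus has vanishing Chern classes in the Chow ring.
\item[(C)] Some Hyperelliptic manifold has a nonzero integral Chern class.
\end{itemize}

The aim of this note is a simpler proof. \emph{We do not prove the theorem as stated, because} (A) \emph{is false.} We prove (B), (C) and a corrected form of (A), and we determine the group orders and the dimensions for which (A) is true.

Let $G$ be cyclic of order $m$, with generator $g(x)=\al x+b$. Everything is governed by the integer
\[
d:=\text{the order of the class of $b$ in the torus } T/(\al-1)T .
\]
It divides $m$. Our result is the following.

\begin{main}
{\rm (a)} Let $X=T/G$ be a Bagnera-de Franchis manifold. If $d=m$, then $\Theta_X$ is trivial as a $C^\infty$ complex vector bundle, hence $c_i(X)=0\in H^{2i}(X,\ZZ)$ for all $i\geq1$. The condition $d=m$ is automatic if $m$ is squarefree or if $\dim X\leq 2$.

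{\rm (b)} There is a projective Bagnera-de Franchis threefold, not a torus, whose Chern classes $c_i$, $i\geq 1$, vanish in the Chow ring.

{\rm (c)} There is a projective Bagnera-de Franchis threefold with $m=4$ and $c_1(X)\neq0\in H^2(X,\ZZ)$. For every $m$ which is not squarefree there is such an example, of some dimension, with group $\ZZ/m$.
\end{main}

Part (c) proves (C) and disproves (A). The proof of (A) in \cite{cat} goes through the Picard group of $X$, Grothendieck spectral sequences, the Albanese variety and a normal form for the action, quoted from \cite[Proposition 16]{top}. That normal form forces $d=m$, and this is where the argument breaks down (Remark \ref{gap}). Part (a) therefore covers every manifold to which the original argument applies.

Our proof of (a) writes down a frame. If $d=m$, each eigenvalue $\la$ of $\al$ is the value at $b$ of an $\al$-invariant character of $T$, and this character times the corresponding eigenvector is a $G$-invariant vector field. The converse step, which produces a character from any nowhere vanishing eigenfunction, gives (c).

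Several ingredients have earlier sources. The splitting of $\Theta_X$ into line bundles and the threefold in (b) are taken from \cite{cat}. The action of $G$ on $T/(\al-1)T$ is the one used by Belmans, Demleitner and N\'u\~nez \cite{bdn} to describe the Albanese map. Their Section 4 discusses cyclic quotients whose Albanese fibres need not be tori, and we claim no novelty for the actions in (c), only for their use against (A).

There is also a related literature on flat Riemannian manifolds. The equality $d=m$ for squarefree $m$ is a version of known results on the Vasquez invariant \cite{vas,szc}, and permutation lattices like those in (c) occur in the work of Cliff and Weiss \cite{cw}. Spin structures for cyclic holonomy are studied in \cite{hs,gps}; the criterion of \cite{gps} gives an independent check of our threefold (Remark \ref{spin}). Finally, the introduction of Thorpe's paper \cite{thorpe} announces that all orientable flat manifolds with cyclic holonomy are parallelizable. By the same remark, this too needs an additional hypothesis. The proof of the Theorem uses none of these results.

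\section{Bagnera-de Franchis manifolds and the integer $d$}

\begin{defin}
Let a finite group $G$ act freely and holomorphically on a complex torus $T=V/\Lambda$, no element $\neq1$ being a translation. The quotient $X=T/G$ is a \emph{Hyperelliptic manifold}. It is a \emph{Bagnera-de Franchis manifold} if $G$ is cyclic.
\end{defin}

In Sections 1--3, $G=\langle g\rangle$ has order $m$, and $n=\dim X$. We write $g(x)=\al x+b$, and use the letter $\al$ both for the automorphism of $T$ and for its lift to $V$. It has order $m$, so it is diagonalizable. Put
\[
F:=(\al-1)T,\qquad S:=T/F,\qquad q:T\to S .
\]
Then $q(gx)=q(x)+q(b)$. Thus $G$ acts on the torus $S$ by translations, and the order $d$ of $q(b)$ divides $m$. The equality $d=m$ means that this action is faithful.

\begin{lemma}\label{d}
{\rm (i)} Every prime factor of $m$ divides $d$. In particular $d=m$ if $m$ is squarefree.

{\rm (ii)} If $d<m$, then $n\geq3$. If moreover $n=3$, then $(\det\al)^d\neq1$.
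\end{lemma}

\begin{proof}
(i) Write $db=c-\al c$ with $c\in T$. If $dx=c$, then $d\,g(x)=\al c+db=c$. So $G$ acts freely on the set $\{x\in T\mid dx=c\}$, which has $d^{2n}$ elements. Hence $m$ divides $d^{2n}$.

(ii) The element $g^d\neq1$ preserves the fibre $F$ of $q$ and has no fixed point on it. So $\al^d-1$ is not surjective on $F$, and $\al^d$ has the eigenvalue $1$ on the tangent space of $F$. Likewise $S\neq0$, because $g$ has no fixed point, and $\al$ is the identity on $S$. Therefore $1$ is an eigenvalue of $\al^d$ of multiplicity at least two. Since $\al^d$ is diagonalizable and is not the identity, both claims follow.
\end{proof}

\section{The line bundles defined by characters of $G$}

\begin{lemma}\label{key}
Let $\la\in\CC^*$. A continuous function $f:T\to\CC^*$ with $f\circ g=\la f$ exists if and only if $\la^d=1$. In that case $f$ can be chosen smooth.
\end{lemma}

\begin{proof}
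Let $\la=e^{2\pi ik/d}$. Identify $S$ with $\RR^N/\ZZ^N$ and write $q(b)=(a_1,\dots,a_N)/d$. The integers $a_1,\dots,a_N,d$ have no common factor, so there are integers $k_j$ with $\sum k_ja_j\equiv k \pmod d$. The character $\chi(s)=e^{2\pi i\sum k_js_j}$ of $S$ takes the value $\la$ at $q(b)$, and $f=\chi\circ q$ has the required property.

Conversely, let $f\circ g=\la f$. There is a unique continuous character $\chi:T\to U(1)$ homotopic to $f$, namely the one inducing the same map on $\pi_1$. Then $f=\chi e^h$ with $h:T\to\CC$ continuous, and the equation reads
\[
(\chi\circ\al)\,\chi(b)\,e^{h\circ g}=\la\,\chi\, e^h .
\]
By uniqueness $\chi\circ\al=\chi$. So $\chi$ factors through $S$, and $\chi(b)^d=1$. What remains of the equation is $e^{h\circ g-h}=\la/\chi(b)$, whence $h\circ g-h$ is constant. Its sum over an orbit of $G$ is zero, so the constant is zero and $\la=\chi(b)$.
\end{proof}

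For $\la^m=1$, let $L_\la$ be the line bundle $(T\times\CC)/G$ on $X$, where $g(x,t)=(gx,\la t)$. Its sections are the functions $f$ on $T$ with $f\circ g=\la f$. A complex line bundle has a continuous nowhere vanishing section exactly when its integral first Chern class is zero. So Lemma \ref{key} says that
\begin{equation}\label{L}
L_\la\text{ is $C^\infty$ trivial}\iff c_1(L_\la)=0\in H^2(X,\ZZ)\iff\la^d=1 .
\end{equation}

The tangent bundle is $\Theta_X=(T\times V)/G$, with $g(x,v)=(gx,\al v)$. If $\la_1,\dots,\la_n$ are the eigenvalues of $\al$, an eigenbasis gives
\begin{equation}\label{split}
\Theta_X\cong L_{\la_1}\oplus\dots\oplus L_{\la_n},\qquad \det\Theta_X\cong L_{\det\al}.
\end{equation}
In particular, for every Bagnera-de Franchis manifold,
\begin{equation}\label{c1}
c_1(X)=0\in H^2(X,\ZZ)\iff(\det\al)^d=1 .
\end{equation}

\section{Tangent bundles, Severi's question and the counterexamples}

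\begin{theorem}\label{a}
If $d=m$, then $\Theta_X$ is trivial as a $C^\infty$ complex vector bundle. This applies whenever $m$ is squarefree or $n\leq2$.
\end{theorem}

\begin{proof}
Each $\la_j$ satisfies $\la_j^d=\la_j^m=1$, so each summand in \eqref{split} is trivial by \eqref{L}. The second sentence is Lemma \ref{d}.
\end{proof}

For $n=3$ the condition $d=m$ is also necessary, by Lemma \ref{d}(ii) and \eqref{c1}.

\begin{theorem}\label{b}
There is a projective Bagnera-de Franchis threefold, not a torus, with $c_i(X)=0$ in the Chow ring for all $i\geq1$.
\end{theorem}

\begin{proof}
Let $E$ be an elliptic curve and $\eta\in E$ a point of order two. The involution
\[
g(x,y,z)=(x+\eta,-y,-z)
\]
of $E^3$ is free and is not a translation. The quotient $X$ is projective. It is not a torus, since the only invariant holomorphic $1$-forms are the multiples of $dx$.

The first coordinate maps $X$ to the curve $C=E/\langle\eta\rangle$. The bundle $\Theta_X$ is the pull-back of the algebraic vector bundle $\sE=(E\times\CC^3)/G$ on $C$, where $g(x,v)=(x+\eta,\al v)$. As $\det\al=1$, the line bundle $\det\sE$ is algebraically trivial, so $c_1(\sE)=0$ in the Chow ring of $C$. The higher Chern classes of $\sE$ vanish because $C$ is a curve.
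\end{proof}

\begin{theorem}\label{c}
Let $E=\CC/\ZZ[i]$, and let $G$ be generated by the automorphism
\[
g(x,y,z)=\left(y,\;x+\tfrac12,\;iz\right)
\]
of $E^3$. Then $X=E^3/G$ is a projective Bagnera-de Franchis threefold with $m=4$, and $c_1(X)\neq0\in H^2(X,\ZZ)$.
\end{theorem}

\begin{proof}
We have $g^2(x,y,z)=(x+\frac12,y+\frac12,-z)$ and $g^4=1$. The element $g^2$ lies in every nontrivial subgroup of $G$, has no fixed point and is not a translation. So $G$ acts freely and without translations, and $X$ is projective because $E^3$ is.

Next, $(\al-1)(x,y,z)=(y-x,\,x-y,\,(i-1)z)$. Hence $F=\{x+y=0\}$, and $q$ is the map $x+y:E^3\to E$. Thus $q(b)=\frac12$ and $d=2$. Since $\det\al=-i$ and $(-i)^2\neq1$, we conclude by \eqref{c1}.
\end{proof}

Multiplying $X$ by a power of $E$ changes neither $d$ nor $\det\al$. So (A) fails in every dimension $n\geq3$.

\begin{remark}[The gap in the original proof]\label{gap}
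In \cite{cat}, assertion (A) rests on the surjectivity of a map $\psi:H^1(T,\ZZ)^G\to H^2(G,\ZZ)$. This is deduced from a presentation
\[
T=(A_1\times A_2)/\Lambda^*,\qquad g(a_1,a_2)=(a_1+\beta_1,\al_2a_2),
\]
in which $\beta_1$ has order $m$ and $\langle\beta_1\rangle$ meets the projection $\sT_1\subset A_1$ of the finite group $\Lambda^*$ only in $0$. Given such a presentation, the homomorphism $T\to A_1/\sT_1$ kills $F$ and sends $b$ to a point of order $m$. Hence $d=m$, and the threefold of Theorem \ref{c} has no such presentation.

Freeness only says that $g^k(0)\notin(\al^k-1)T$ for $0<k<m$. The condition $d=m$ says that $g^k(0)$ avoids the subtorus $(\al-1)T$, which may be larger. In our example $g^2(0)=(\frac12,\frac12,0)$ lies in $(\al-1)T$ but not in $(\al^2-1)T=0\times0\times E$.
\end{remark}

\begin{remark}[An independent check]\label{spin}
The threefold of Theorem \ref{c} is not even spin, so its real tangent bundle is also nontrivial. We use the following special case of \cite[Main Theorem (b)]{gps}. Suppose that an orientable compact flat manifold has holonomy $\ZZ/4$, and that the element of order two has a $(-1)$-eigenspace of real dimension $2$. Then the manifold is spin if and only if the holonomy map $H_1(X,\ZZ)\to\ZZ/4$ lifts to $\ZZ/8$.

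In $\pi_1(X)$, acting on $\CC^3$, consider
\[
\gamma(x,y,z)=(y,x+\tfrac12,iz),\qquad\delta(x,y,z)=(x-\tfrac12,y+\tfrac12,-z).
\]
Both $\gamma\delta$ and $\delta^{-1}\gamma$ send $(x,y,z)$ to $(y+\frac12,x,-iz)$, so $2[\delta]=0$ in $H_1(X,\ZZ)$. But $\delta$ has holonomy $g^2$, whose preimages in $\ZZ/8$ have order four. There is no lift, and $w_2(X)\neq0$. As $w_2(X)$ is the reduction of $c_1(X)$ modulo $2$, this proves Theorem \ref{c} again, without Lemma \ref{key}.
\end{remark}

The next statement completes the proof of (c). It shows that the squarefree orders are the only ones for which (A) holds.

\begin{proposition}\label{all}
If $p^2$ divides $m$ for some prime $p$, there is a projective Bagnera-de Franchis manifold with group $\ZZ/m$ and $c_1(X)\neq0\in H^2(X,\ZZ)$.
\end{proposition}

\begin{proof}
Let $\omega=e^{2\pi i/p^2}$. Choose $\Phi\subset(\ZZ/p^2)^*$ containing exactly one element of each pair $\{k,-k\}$, and such that $s=\sum_{k\in\Phi}k$ is prime to $p$. For $p=2$ take $\Phi=\{1\}$. For odd $p$, exchanging $1$ and $-1$ changes $s$ by $\pm2$, so one of the two choices works.

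The ring embedding $\omega\mapsto(\omega^k)_{k\in\Phi}$ makes $\ZZ[\omega]$ a lattice in $\CC^\Phi$, and the quotient $A$ is an Abelian variety. This is the standard construction from a CM type \cite[\S22]{mum}. Multiplication by $\omega$ on $A$ has determinant $\omega^s$, of order $p^2$, and does not have the eigenvalue $1$.

Let $\ell$ be the product of the distinct primes dividing $m$, and let $r=m/\ell$. Take an elliptic curve $E$ with a point $\eta$ of order $\ell$. On $T=E^r\times E^m\times A$ define
\[
g(x_1,\dots,x_r;\,y_1,\dots,y_m;\,z)=(x_2,\dots,x_r,x_1+\eta;\;y_2,\dots,y_m,y_1;\;\omega z).
\]
On $E^r$, the power $g^r$ is the translation by $(\eta,\dots,\eta)$. Hence $g^m=1$. The factor $E^m$ shows that $\al$ has order $m$, so $G=\langle g\rangle$ has order $m$ and contains no translations. Every element of prime order in $G$ lies in $\langle g^r\rangle$, and so acts on $E^r$ by a nonzero translation. Thus the action is free.

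Here $q=(\sum x_j,\sum y_j):T\to E^2$ and $q(b)=(\eta,0)$, so $d=\ell$. The order of $\det\al=\pm\omega^s$ is divisible by $p^2$, while $\ell$ is not. Now apply \eqref{c1}.
\end{proof}

The classification problem posed in \cite{cat} therefore has a cyclic case which we settle only in part.

\begin{question}
Which Bagnera-de Franchis manifolds with $n\geq4$, $d<m$ and $(\det\al)^d=1$ have topologically trivial tangent bundle?
\end{question}

\section{The characterization by rational Chern classes}

In \cite{cat}, assertion (C) is accompanied by the reminder that the Hyperelliptic manifolds, tori included, are exactly the compact K\"ahler manifolds with vanishing rational Chern classes. One direction holds because $\Theta_T$ is trivial and $H^*(T/G,\QQ)\to H^*(T,\QQ)$ is injective. The other is the following classical consequence of Yau's theorem. It is quoted in \cite{cat} as well, and it was not used above.

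\begin{theorem}[\cite{yau}; see {\cite[p.~116]{kob}}]
If $X$ is compact K\"ahler and $c_1(X)$, $c_2(X)$ vanish in real cohomology, then $X$ is the quotient of a complex torus by a finite group acting freely.
\end{theorem}

\end{document}
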